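\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{The Zero-Error Capacity of the Gelfand-Pinsker Channel\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
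No algorithm can decide whether the zero-error capacity of a Gelfand-Pinsker channel exceeds three bits per channel use. This is so already for channels with eight states whose zero-error capacity without state information is exactly three bits. It is thus also undecidable whether acausal state information increases the zero-error capacity, and no computable function bounds the blocklength at which it starts to do so. Assuming Schanuel's conjecture, it follows that the single-letter formula that is known in the presence of feedback has no counterpart in its absence. The proof reduces the word problem for groups to a packing problem, which determines the zero-error capacity of a class of channels with an additive state.
\end{abstract}

\section{Introduction}

Bracher and Lapidoth \cite{BL} found a single-letter formula for the zero-error feedback capacity of the Gelfand-Pinsker channel \cite{GP}, i.e., of the state-dependent discrete memoryless channel (SD-DMC) whose encoder knows the state sequence in advance. They also showed that the channel behaves differently without feedback, and for that case they gave no formula. Here we show that without feedback the problem is undecidable. From any Turing machine we construct an SD-DMC with eight states whose zero-error capacity exceeds three bits if the machine halts and equals three bits if it does not. The channel is memoryless, it has one transmitter and one receiver, and its transition probabilities are rational.

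Our coding scheme starts from a set of input sequences that is divided into classes. The receiver must be able to tell the classes apart, but it need not distinguish sequences within a class. An additive state, combined with binning, lets the encoder turn the size of a class into rate. If the machine halts, then we use its computation to label a closed surface, and the faces of this surface form two classes. By Euler's formula the surface has more faces than points, and this surplus yields a rate above three bits.

Our converse extends Lov\'asz's method of orthogonal representations \cite{Lovasz}. We represent the inputs by vectors with eight entries, each of which belongs to a group ring. Different classes then span orthogonal subspaces. If the machine does not halt, then the vectors that count toward the size of a class are linearly independent, and comparing dimensions shows that the rate cannot exceed three bits.

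The remainder of this section fixes notation and reviews earlier work on state-less channels and on the word problem. Section~\ref{sec:results} states the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:summary} summarizes them and lists what remains open. Two auxiliary lemmas are proved in the appendices.

\subsection{Notation and Terminology}

An SD-DMC has finite input, state, and output alphabets $\cX$, $\cS$, and $\cY$ and a transition law $W(y|x,s)$. The states are IID, and each state has positive probability. Sequences are set in boldface. We write $[a:b]$ for the set of integers from $a$ to $b$, $\log$ for the binary logarithm, and $\mathbf 1\{\cdot\}$ for an indicator. A function of a symbol is applied to a sequence componentwise. Whenever a channel is the input of an algorithm, it is given by a table of rational numbers.

The identity of a group is denoted $1$. The group $\langle\Sigma\mid\cR\rangle$ is the quotient of the free group on $\Sigma$ by the normal closure of the set $\cR$ of relators. For a countable group $G$, the group ring $\mathbb C[G]$ has the involution $(\sum_g a_g g)^*=\sum_g\bar a_g g^{-1}$, and $\ell^2(G)$ is the Hilbert space of square-summable formal sums $\sum_g\xi_g g$. Right multiplication by $a\in\mathbb C[G]$ is a bounded operator on $\ell^2(G)$. It commutes with left translations, and its adjoint is right multiplication by $a^*$.

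\subsection{State-Less Channels}

With a single state, the zero-error capacity is the logarithm of the Shannon capacity of a graph \cite{Shannon}. It is not known whether one can decide if this capacity exceeds a given number; see \cite{AL,BMZ}. The noncomputability result of Boche and Deppe \cite{BD} concerns channels whose transition probabilities are given as computable real numbers. There one cannot even tell which transitions are possible, an obstacle that does not arise for rational probabilities.

The classical upper bounds on the Shannon capacity are those of Lov\'asz \cite{Lovasz} and Haemers \cite{Haemers}. Related bounds in which vectors are replaced by subspaces, or by projections in an algebra with a trace, appear in \cite{MR,GGL}. In all of these, each codeword is separated from every other. Our converse must in addition bound the dimension that is spanned by the many codewords of a single message, and these need not be separated from each other.

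\subsection{Connection to the Word Problem}

Our source of undecidability is the theorem of Novikov, Boone, and Britton. The following form is obtained by applying Boone's construction to a universal machine \cite[Chapter~12]{Rotman}.

\begin{theorem}\label{th:boone}
There exist a finite presentation of a group $\Gamma_0$ and an algorithm that maps each Turing machine to a word $u$ in the generators, such that $u=1$ in $\Gamma_0$ if, and only if, (iff) the machine halts.
\end{theorem}

Word problems have been used to prove undecidability for nonlocal games \cite{Slofstra} and for network coding and entropy regions \cite{Li,KY,Yashfe}. Other undecidability results on capacity concern channels with memory \cite{EP} and a one-shot entanglement-assisted zero-error capacity \cite{BMZ}. We know of no earlier one for the zero-error capacity of the Gelfand-Pinsker channel.

Several of our tools are borrowed. The binning argument goes back to \cite{KT,Ahlswede} and is also used in \cite{BL}. Our labeled surface is a van Kampen diagram, and its checkerboard of mutually orthogonal faces is that of the surface code \cite{Kitaev,BM}. Beating a trivial code by a single word is reminiscent of Bohman and Holzman's construction \cite{BH}. The dimension that we use in the converse is von Neumann's \cite{Lueck}.

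\section{Problem Formulation and Results}\label{sec:results}

We consider an SD-DMC without feedback whose encoder has acausal state information (SI).

\begin{definition}\label{def:code}
An $(n,\cM)$ zero-error code is a mapping $f\colon\cM\times\cS^n\to\cX^n$ such that, for all distinct $m,\tilde m\in\cM$ and all $\bs,\tilde\bs\in\cS^n$,
\begin{equation}
W^n\bigl(\by\,\big|\,f(m,\bs),\bs\bigr)\;W^n\bigl(\by\,\big|\,f(\tilde m,\tilde\bs),\tilde\bs\bigr)=0,\quad\forall\,\by\in\cY^n .
\end{equation}
The zero-error capacity $C_0$ is the supremum of the rates $R$ for which such codes with $\log|\cM|\ge nR$ exist for all large $n$. The zero-error capacity without SI, $C_0^{\mathrm{none}}$, is defined in the same way with mappings $f$ that do not depend on the state sequence.
\end{definition}

\subsection{Undecidability}

The following theorem is our main result.

\begin{theorem}\label{th:main}
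There is an algorithm that maps each Turing machine to an SD-DMC with eight states for which $C_0^{\mathrm{none}}=3$ and
\begin{equation}
C_0>3\ \text{ if the machine halts},\qquad C_0=3\ \text{ otherwise}.
\end{equation}
On this channel a single channel use suffices to send three bits error-free.
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfmain}, which also proves the three corollaries below.
\end{proof}

\begin{corollary}\label{co:decide}
For SD-DMCs with eight states, each of the following questions is undecidable: whether $C_0>3$; whether acausal SI increases the zero-error capacity; and whether some code of blocklength one achieves $C_0$.
\end{corollary}

Bracher and Lapidoth observed that with acausal SI one may need several channel uses to send one bit error-free. At the threshold of three bits per use, the required blocklength cannot be bounded effectively.

\begin{corollary}\label{co:length}
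For an SD-DMC with eight states and $C_0>3$, let $n_0$ be the least $n$ for which some zero-error code of blocklength $n$ has more than $8^n$ messages. No computable function of $|\cX|+|\cY|$ upper-bounds $n_0$ for all such channels.
\end{corollary}

With feedback, the zero-error capacity is positive iff for every two states there are two inputs with disjoint sets of possible outputs, and it then equals \cite{BL}
\begin{equation}\label{eq:BL}
\min_{P_S}\ \max_{P_{U,X|S}}\ \min_{P_{Y|U,X,S}}\ I(U;Y)-I(U;S).
\end{equation}
Here $U$ takes at most $|\cX|^{|\cS|}$ values, and $P_{Y|U,X,S}$ may use only transitions that are possible under $W$. Like \eqref{eq:BL}, any finite nesting of maxima and minima of information quantities over alphabets of computable size can be written as a first-order formula over the real numbers with exponentiation. This remains so if the expression involves a computable number of channel uses. The next corollary addresses all such expressions.

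\begin{corollary}\label{co:formula}
The following hold for SD-DMCs with eight states.
\begin{enumerate}
\item No algorithm maps each channel to a first-order formula over $(\mathbb R,+,\cdot,<)$ that defines $2^{C_0}$.
\item If Schanuel's conjecture is true, then the same holds over $(\mathbb R,+,\cdot,<,\exp)$.
\item For every sound method of proving upper bounds on $C_0$ whose proofs can be checked by an algorithm, there is a channel with $C_0=3$ for which the method does not prove $C_0\le3$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{re:limits}
When the machine halts, the gain $C_0-3$ that we establish decreases with the length of the computation. Theorem~\ref{th:main} therefore does not exclude an algorithm that approximates $C_0$ to any prescribed accuracy. Nor does it settle the case of a single state.
\end{remark}

\subsection{Masked Channels}

The channels of Theorem~\ref{th:main} belong to a class in which the state merely masks a function of the input.

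\begin{definition}\label{def:masked}
A masked channel is specified by a finite input alphabet $\cX$, a symmetric and irreflexive relation $\perp$ on $\cX$, a finite abelian group $\cS$ of states, and a function $\tau\colon\cX\to\cS$. We call $\tau(x)$ the tag of $x$. Given the input $x$ and the state $s$, the output is the pair
\begin{equation}
Y'=s+\tau(x),\qquad Y''=\{x,\tilde X\},
\end{equation}
where $\tilde X$ is drawn uniformly from the inputs $\tilde x$ for which $x\perp\tilde x$ does not hold.
\end{definition}

We call two sequences in $\cX^n$ \emph{orthogonal}, and write $\bx\perp\tilde\bx$, if $x_i\perp\tilde x_i$ for some $i$. By Definition~\ref{def:masked}, the pairs $(\bx,\bs)$ and $(\tilde\bx,\tilde\bs)$ can produce a common output sequence iff
\begin{equation}\label{eq:confusable}
\bs+\tau(\bx)=\tilde\bs+\tau(\tilde\bx)\quad\text{and}\quad\bx\not\perp\tilde\bx .
\end{equation}

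\begin{definition}\label{def:packing}
A packing of length $n$ is a family of classes $\cA_1,\ldots,\cA_J\subseteq\cX^n$ such that any two sequences from different classes are orthogonal. Its weight is
\begin{equation}
\sum_{j=1}^J\bigl|\{\tau(\bx)\colon\bx\in\cA_j\}\bigr| .
\end{equation}
The largest weight of a packing of length $n$ is denoted $N_n$.
\end{definition}

\begin{theorem}\label{th:packing}
The zero-error capacity of a masked channel is
\begin{equation}
C_0=\sup_{n\ge1}\frac1n\log N_n .
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfpacking}.
\end{proof}

\begin{example}
If $|\cS|=1$, then every nonempty class contributes one to the weight, and Theorem~\ref{th:packing} is the usual expression for the Shannon capacity. If instead $\perp$ is empty and $\tau$ is onto, then a packing has at most one nonempty class and $C_0=\log|\cS|$. This rate is achieved by subtracting the state at the encoder.
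\end{example}

\subsection{The Channel of a Word}\label{sec:word}

Fix a finite presentation $\Gamma=\langle\Sigma\mid\cR\rangle$ and an element $w$ of the free group $F$ on $\Sigma$. We associate a masked channel with these data.

Let $k\ge1$ be an upper bound on the reduced lengths of $w$ and of the relators. The elements of $F$ of length at most $2k$ are called \emph{labels}. A \emph{tile} is a quadruple $(g,h,g',h')$ of labels for which
\begin{equation}\label{eq:tile}
g\,h'\,(h\,g')^{-1}\ \text{ equals, in $F$, either $1$, a relator, or the inverse of a relator}.
\end{equation}
We picture $g$, $h$, $g'$, and $h'$ on the bottom, left, top, and right sides of a square. Every tile satisfies $gh'=hg'$ in $\Gamma$.

The state alphabet is $\cS=\{0,1\}^3$ with addition modulo two, and its unit vectors are $e_1,e_2,e_3$. All inputs but one are \emph{cells}. A cell has a \emph{base} $b\in\cS$ and is of one of three kinds:
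\begin{itemize}
\item A \emph{point} has the support $\{b\}$ and no arcs.
\item A \emph{segment} has the support $\{b,b+e_i\}$ for some $i$ and the single arc $b\to b+e_i$. It carries a sign $+$ or $-$, and its arc carries a label.
\item A \emph{square} has the support $\{b,\,b+e_i,\,b+e_j,\,b+e_i+e_j\}$ for some $i<j$ and the arcs
\[
b\to b+e_i,\qquad b\to b+e_j,\qquad b+e_j\to b+e_i+e_j,\qquad b+e_i\to b+e_i+e_j .
\]
It carries a sign, and its arcs carry labels that, in the order listed, form a tile.
\end{itemize}
Two squares play a special role. Both have base $000$ and sign $-$. The square $\sigma_1$ has $(i,j)=(1,3)$ and the labels $(w,w,1,1)$, and the square $\sigma_2$ has $(i,j)=(2,3)$ and the labels $(1,1,1,1)$.

The input alphabet $\cX$ comprises all cells and one more symbol $\star$. The tag of a cell is its base, and $\tau(\star)=001$. The relation $\perp$ holds in the following three cases:
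\begin{enumerate}
\item[(O1)] Two cells are orthogonal if their supports are disjoint.
\item[(O2)] Two cells of opposite signs are orthogonal if their supports meet in exactly two elements $p$ and $p'$, and if both cells contain the arc $p\to p'$ with the same label.
\item[(O3)] The symbol $\star$ and a cell are orthogonal if the cell is orthogonal to both $\sigma_1$ and $\sigma_2$.
\end{enumerate}
The construction involves calculations only in the free group, so the channel can be computed from $\Sigma$, $\cR$, and $w$.

\begin{theorem}\label{th:word}
The channel of the word $w$ has the following properties.
\begin{enumerate}
\item If $w=1$ in $\Gamma$, then $N_n\ge8^n+1$ for some $n$.
\item If $w$ has infinite order in $\Gamma$, then $N_n\le8^n$ for every $n$.
\item Whatever $w$ is, $C_0^{\mathrm{none}}=3$, and this rate is achieved with blocklength one.
\end{enumerate}
\end{theorem}

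\begin{proof}
See Section~\ref{sec:pfword}.
\end{proof}

\section{Proofs}\label{sec:proofs}

We prove Theorem~\ref{th:packing} in Section~\ref{sec:pfpacking} and Theorem~\ref{th:word} in Section~\ref{sec:pfword}. Section~\ref{sec:pfmain} combines the two.

\subsection{A Proof of Theorem~\ref{th:packing}}\label{sec:pfpacking}

\begin{proof}[Direct Part]
Let $\cA_1,\ldots,\cA_J$ be a packing of length $n$ and weight $N\ge1$. We construct an $(n,\cM)$ zero-error code with
\begin{equation}\label{eq:size}
|\cM|=\left\lfloor\frac{N}{1+\ln N+n\ln|\cS|}\right\rfloor,
\end{equation}
provided that this number is positive.

Say that a pair $(j,\by')\in[1:J]\times\cS^n$ \emph{covers} the state sequence $\bs$ if $\by'-\bs$ is the tag of some sequence in $\cA_j$. Every $\bs$ is covered by exactly $N$ pairs. Assign a message to each pair, independently and uniformly at random. The probability that, for some $(m,\bs)$, no pair that covers $\bs$ is assigned $m$ is at most
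\begin{equation}
|\cM|\,|\cS|^n\,e^{-N/|\cM|}\le e^{-1}<1 .
\end{equation}
Fix an assignment for which this does not happen.

Given $m$ and $\bs$, the encoder picks a pair $(j,\by')$ that covers $\bs$ and is assigned $m$. It sends some $\bx\in\cA_j$ with $\bs+\tau(\bx)=\by'$. Suppose that two such transmissions can produce a common output sequence. By \eqref{eq:confusable} they have the same $\by'$ and their inputs are not orthogonal. They hence also have the same $j$ and thus the same message. The code is therefore a zero-error code.

Now fix a length $\nu$ and an optimal packing of that length. For any $n\ge\nu$, take the $\lfloor n/\nu\rfloor$-fold Cartesian products of its classes and append a fixed symbol in the remaining positions. This is a packing of length $n$ and weight $N_\nu^{\lfloor n/\nu\rfloor}$. Applying \eqref{eq:size} to it and letting $n$ tend to infinity yields $C_0\ge\frac1\nu\log N_\nu$.
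\end{proof}

\begin{proof}[Converse Part]
Let $f$ be an $(n,\cM)$ zero-error code. There are $|\cM|\,|\cS|^n$ pairs $(m,\bs)$, so some $\by'\in\cS^n$ satisfies
\begin{equation}\label{eq:pad}
\bs+\tau\bigl(f(m,\bs)\bigr)=\by'
\end{equation}
for at least $|\cM|$ of them. Let $\cA_m$ comprise the sequences $f(m,\bs)$ for which \eqref{eq:pad} holds. By \eqref{eq:confusable} the classes $\{\cA_m\}_{m\in\cM}$ form a packing. For fixed $m$, different solutions $\bs$ of \eqref{eq:pad} give different tags $\by'-\bs$. The weight of the packing is thus at least $|\cM|$, and $|\cM|\le N_n$.
\end{proof}

\subsection{A Proof of Theorem~\ref{th:word}}\label{sec:pfword}

We refer to the first claim of the theorem as the direct part and to the second as the converse part. The direct part begins with a rectangular picture of a proof that $w=1$.

\begin{lemma}\label{le:array}
If $w=1$ in $\Gamma$, then there is an array of tiles with $L\ge1$ columns and $T\ge1$ rows in which neighboring tiles have the same label on their common side. The bottom side of the bottom-left tile has the label $w$, and all other sides on the boundary of the array have the label $1$.
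\end{lemma}

\begin{proof}
See Appendix~\ref{app:array}.
\end{proof}

\begin{proof}[Direct Part]
Assume that $w=1$ in $\Gamma$, and fix an array as in Lemma~\ref{le:array}. We place the array on one side of a flat box, map the faces of the box to input sequences, and sort these sequences into two classes.

\medskip\noindent\emph{The box.} Let
\begin{equation}
\cB=[0:2L-1]\times[0:2T-1]\times\{0,1\}.
\end{equation}
An \emph{edge} in direction $i$ leads from some $q\in\cB$ to the element of $\cB$ that is obtained by increasing $q_i$ by one. The edge is \emph{outer} if $i\in\{1,2\}$ and $q_i$ is odd, and it is \emph{inner} otherwise. Number the columns and rows of the array from zero, starting at the bottom left. Place the tile in column $a$ and row $b$ on
\[
\{2a,2a+1\}\times\{2b,2b+1\}\times\{0\},
\]
and give its labels to the four edges of this unit square. Give all other edges the label $1$.

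By the \emph{perimeter} we mean that of the rectangle $[0:2L-1]\times[0:2T-1]$. The box has three kinds of \emph{faces}, each of which has a sign:
\begin{itemize}
\item A \emph{sheet face} is a unit square on which $q_3$ is constant. Its sign is $+$ iff $q_1+q_2$ is even at its lowest corner $q$.
\item A \emph{side face} is the product of an edge of the perimeter with $\{0,1\}$. Its sign is $+$ iff that edge is outer.
\item A \emph{post} is the product of one of the four corners of the rectangle with $\{0,1\}$. Its sign is $+$.
\end{itemize}
The number of faces is
\begin{equation}\label{eq:euler}
2(2L-1)(2T-1)+2(2L-1)+2(2T-1)+4=|\cB|+2 .
\end{equation}

Every $q\in\cB$ lies on exactly four faces. These can be arranged in a cycle in which consecutive faces share an edge through $q$ and have opposite signs. Indeed, off the perimeter they are four sheet faces. On the perimeter but not at a corner, they are two sheet faces and two side faces. Here a side face and the adjacent sheet face have opposite signs, because the edges that leave the perimeter toward the interior are inner. At a corner they are a sheet face ($+$), a side face ($-$), the post ($+$), and another side face ($-$). This has two consequences:
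\begin{enumerate}
\item[(F1)] Two faces of opposite signs are either disjoint or meet in exactly one edge.
\item[(F2)] Two faces of the same sign have different lowest corners, unless that corner is the origin.
\end{enumerate}
For (F1), note that faces of opposite signs through $q$ are consecutive in the cycle, and that distinct faces have at most two elements in common. For (F2), note that two faces of the same sign through $q$ together contain every edge of the surface of the box that ends or starts at $q$. If $q$ is the lowest corner of both, then all these edges start at $q$, so $q$ is the origin.

We now make two changes at the origin. First, we discard the post there, which by \eqref{eq:euler} leaves $|\cB|+1$ faces. Second, let $\Phi_1$ and $\Phi_2$ be the side faces at the origin that extend in directions $1$ and $2$, respectively. In $\Phi_1$, but not in $\Phi_2$, we change the label of the edge from $(0,0,0)$ to $(0,0,1)$ to $w$. No other remaining face contains this edge, and both $\Phi_1$ and $\Phi_2$ have the sign $-$. It hence remains true that an edge shared by faces of opposite signs has the same label in both.

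\medskip\noindent\emph{From faces to input sequences.} Let $n=L+T-1$, and define $\iota\colon\cB\to\cS^n$ as follows. The first component of $\iota(q)$ is
\[
\bigl(\lceil q_1/2\rceil\bmod2,\ \lceil q_2/2\rceil\bmod2,\ q_3\bigr).
\]
The next $L-1$ components are $\bigl(0,0,\mathbf 1\{q_1\ge2r\}\bigr)$ for $r\in[1:L-1]$, and the last $T-1$ components are $\bigl(0,0,\mathbf 1\{q_2\ge2r\}\bigr)$ for $r\in[1:T-1]$.

The map $\iota$ is injective, because the later components determine $\lfloor q_1/2\rfloor$ and $\lfloor q_2/2\rfloor$, and the first component then determines $q$. Along an inner edge in direction $i$, only the first component changes, and it changes by $e_i$. Along an outer edge, exactly one later component changes, from $000$ to $001$. Parallel edges of a face change the same component, and outer edges in different directions change different components. Consequently, $\iota$ maps every face onto a product set.

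To a face $\Phi$ with lowest corner $q$ we assign the sequence $\bx(\Phi)\in\cX^n$ whose $t$-th symbol is the following cell. Its base is the $t$-th component of $\iota(q)$. Its arcs are the images of those edges of $\Phi$ along which the $t$-th component changes, and they inherit the labels of these edges. If it has any arcs, then its sign is that of $\Phi$. Table~\ref{tb:faces} lists the cases.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|l|c}
Face & Sign & First symbol & Later segments\\ \hline
sheet, two inner directions & $+$ & square & 0\\
sheet, one inner and one outer direction & $-$ & segment & 1\\
sheet, two outer directions & $+$ & point & 2\\
side, inner perimeter edge & $-$ & square & 0\\
side, outer perimeter edge & $+$ & segment & 1\\
post & $+$ & segment & 0
\end{tabular}
\caption{The sequence $\bx(\Phi)$. Later segments have the label $1$, and the remaining symbols are points.}
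\label{tb:faces}
\end{table}

These symbols are indeed cells. When the first symbol is a square, its labels are a tile of the array, or they are all $1$, or $\Phi=\Phi_1$ and the square is $\sigma_1$. When $\Phi$ has one inner and one outer direction, its two inner edges are mapped to the same arc. They have the same label, because they are either the common side of two neighboring tiles or both labeled $1$. By construction,
\begin{equation}\label{eq:tag}
\tau\bigl(\bx(\Phi)\bigr)=\iota(q),
\end{equation}
and the product of the supports of the symbols of $\bx(\Phi)$ is $\iota(\Phi)$.

We claim that
\begin{equation}\label{eq:orth}
\bx(\Phi)\perp\bx(\Phi')\quad\text{whenever $\Phi$ and $\Phi'$ have opposite signs}.
\end{equation}
If the faces are disjoint, then so are the product sets $\iota(\Phi)$ and $\iota(\Phi')$. In some component the two supports are then disjoint, and (O1) applies. Otherwise, by (F1), the faces meet in exactly one edge. The two product sets then meet exactly in the images of its endpoints, which differ in a single component. In that component the two supports meet in exactly two elements. Both cells contain the arc that is the image of the edge, they give it the same label, and they have opposite signs. Thus (O2) applies.

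\medskip\noindent\emph{The packing.} The sequences $\bx(\Phi_1)$ and $\bx(\Phi_2)$ begin with $\sigma_1$ and $\sigma_2$, respectively, and continue with $n-1$ copies of the point $000$. Let $\bx_\star$ begin with $\star$ and continue in the same way. Define three classes:
\begin{itemize}
\item $\cA_+$ comprises the sequences $\bx(\Phi)$ of the faces of sign $+$.
\item $\cA_-$ comprises those of the faces of sign $-$, with $\bx(\Phi_1)$ replaced by $\bx_\star$.
\item $\cA_0$ comprises the sequences of points whose tags lie outside $\iota(\cB)$.
\end{itemize}
By (O1), each sequence in $\cA_0$ is orthogonal to every $\bx(\Phi)$. Together with \eqref{eq:orth}, this settles all pairs from different classes except those involving $\bx_\star$. Any sequence in $\cA_+\cup\cA_0$ is orthogonal to both $\bx(\Phi_1)$ and $\bx(\Phi_2)$. If a later component witnesses either of these relations, then it also witnesses orthogonality to $\bx_\star$. If not, then the first component witnesses both, and (O3) applies. The three classes thus form a packing.

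It remains to count tags. By \eqref{eq:tag} and (F2), two faces of the same sign have the same tag only if both contain the origin. With the post at the origin discarded, the only such pair is $\Phi_1,\Phi_2$. The sequence $\bx_\star$, which replaces $\bx(\Phi_1)$, has the tag $\iota(0,0,1)$. The only face with lowest corner $(0,0,1)$ is a sheet face of sign $+$, so this tag occurs nowhere else in $\cA_-$. The tags within each class are therefore distinct, and the weight of the packing is
\begin{equation}
\bigl(|\cB|+1\bigr)+\bigl(8^n-|\cB|\bigr)=8^n+1 .\qedhere
\end{equation}
\end{proof}

The converse part uses the following standard property of von Neumann dimension \cite[Chapter~1]{Lueck}.

\begin{lemma}\label{le:dim}
Let $G$ be a countable group, and let $a$ and $b$ be positive integers. If some bounded injective linear operator from $\ell^2(G)^a$ to $\ell^2(G)^b$ commutes with left translations, then $a\le b$.
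\end{lemma}

\begin{proof}
A short proof is included in Appendix~\ref{app:dim}.
\end{proof}

\begin{proof}[Converse Part]
We assign a vector to each input, extend the assignment to sequences, and compare dimensions.

\medskip\noindent\emph{Vectors for inputs.} This step is valid for every $w$. Let $z$ generate an infinite cyclic group, and consider the ring $\mathbb C[\Gamma\times\langle z\rangle]$, in which $z$ is central and $z^*=z^{-1}$. We regard labels as elements of $\Gamma$. Put $d_1=d_2=2$ and $d_3=1$.

To a cell $x$ we assign a vector $v_x=(v_x(p))_{p\in\cS}$ over this ring. It is $0$ off the support of $x$ and $1$ at the base. If $x$ has the sign $\varepsilon\in\{+1,-1\}$, then for every arc $p\to p+e_i$ of $x$ with label $g$,
\begin{equation}\label{eq:arc}
v_x(p+e_i)=\varepsilon\,z^{d_i}\,v_x(p)\,g .
\end{equation}
In a square, the two paths from the base to the opposite corner give the same value, because $gh'=hg'$ in $\Gamma$ for every tile. Writing $\delta_p$ for the unit vector at $p$, we have in particular
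\begin{align}
v_{\sigma_1}&=\delta_{000}-zw\,\delta_{001}-z^2w\,\delta_{100}+z^3w\,\delta_{101},\\
v_{\sigma_2}&=\delta_{000}-z\,\delta_{001}-z^2\,\delta_{010}+z^3\,\delta_{011}.
\end{align}
To the symbol $\star$ we assign $v_\star=z^{-1}(v_{\sigma_1}-v_{\sigma_2})$, i.e.,
\begin{equation}\label{eq:star}
v_\star=(1-w)\,\delta_{001}+z\,(\delta_{010}-w\,\delta_{100})+z^2\,(w\,\delta_{101}-\delta_{011}).
\end{equation}
These vectors have two properties:
\begin{enumerate}
\item[(V1)] If $x\perp\tilde x$, then $\sum_{p\in\cS}v_x(p)\,v_{\tilde x}(p)^*=0$.
\item[(V2)] The entries of $v_x$ are polynomials in $z$ over $\mathbb C[\Gamma]$ of degree at most four. The constant term of $v_x$ is $c_x\,\delta_{\tau(x)}$, where $c_x=1$ if $x$ is a cell and $c_\star=1-w$.
\end{enumerate}
Property (V2) follows from \eqref{eq:arc} and \eqref{eq:star}. Property (V1) is clear in case (O1). In case (O2), let $p\to p+e_i$ be the common arc and $g$ its label. The signs are opposite, so by \eqref{eq:arc} the sum is
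\[
v_x(p)\,v_{\tilde x}(p)^*-z^{d_i}\,v_x(p)\,g\,g^{-1}\,v_{\tilde x}(p)^*\,z^{-d_i}=0 .
\]
Case (O3) follows by linearity from the first two cases.

\medskip\noindent\emph{Vectors for sequences.} From now on assume that $w$ has infinite order in $\Gamma$. Fix $n$, and let $G=\Gamma^n$. For $a\in\mathbb C[\Gamma\times\langle z\rangle]$, let $a^{(t)}\in\mathbb C[G\times\langle z\rangle]$ be obtained by identifying $\Gamma$ with the $t$-th factor of $G$ and leaving $z$ unchanged. Elements with different superscripts commute. For $\bx\in\cX^n$ define
\begin{equation}
v_\bx(\bp)=\prod_{t=1}^n v_{x_t}(p_t)^{(t)},\quad\bp\in\cS^n .
\end{equation}
The sum $\sum_\bp v_\bx(\bp)v_{\tilde\bx}(\bp)^*$ factors over $t$, so (V1) gives
\begin{equation}\label{eq:seqorth}
\bx\perp\tilde\bx\implies\sum_{\bp\in\cS^n}v_\bx(\bp)\,v_{\tilde\bx}(\bp)^*=0 .
\end{equation}
By (V2), the entries of $v_\bx$ are polynomials in $z$ of degree at most $4n$, and the constant term of $v_\bx$ is $c_\bx\,\delta_{\tau(\bx)}$, where $c_\bx=\prod_t c_{x_t}^{(t)}$.

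Right multiplication by $c_\bx$ is injective on $\ell^2(G)$. Indeed, if $\xi\,(1-w^{(t)})=0$, then $\xi$ is constant on every left coset of the infinite group generated by $w^{(t)}$. Being square-summable, it is zero. Right multiplication by $c_\bx$ is a composition of such injective operators and of identities.

\medskip\noindent\emph{Comparing dimensions.} Consider a packing $\cA_1,\ldots,\cA_J$ of length $n$ and weight $N\ge1$. By deleting sequences, we may assume that the tags within each class are distinct. The union $\cA$ of the classes then has exactly $N$ elements.

For a positive integer $K$, let $\cH_K\subset\ell^2(G\times\langle z\rangle)$ be the space of polynomials in $z$ of degree less than $K$ with coefficients in $\ell^2(G)$. As a space on which $G$ acts by left translation, it is $\ell^2(G)^K$. Define
\begin{equation}
\Psi\colon(\cH_K)^{\cA}\to(\cH_{K+4n})^{\cS^n},\qquad(\xi_\bx)_{\bx\in\cA}\mapsto\sum_{\bx\in\cA}\xi_\bx\,v_\bx .
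\end{equation}
This operator is bounded and commutes with left translations by $G$. We show that it is injective.

If $\bx$ and $\tilde\bx$ belong to different classes, then by \eqref{eq:seqorth}
\begin{equation}
\bigl\langle\xi_\bx v_\bx,\ \xi_{\tilde\bx}v_{\tilde\bx}\bigr\rangle=\Bigl\langle\xi_\bx\sum_\bp v_\bx(\bp)\,v_{\tilde\bx}(\bp)^*,\ \xi_{\tilde\bx}\Bigr\rangle=0 .
\end{equation}
The contributions of different classes are thus orthogonal, and any element of the kernel of $\Psi$ satisfies
\begin{equation}\label{eq:class}
\sum_{\bx\in\cA_j}\xi_\bx\,v_\bx=0,\quad j\in[1:J].
\end{equation}
Suppose that for some $j$ the polynomials $\{\xi_\bx\}_{\bx\in\cA_j}$ are not all zero. Let $z^r$ be the lowest power of $z$ that occurs in any of them, and choose $\bx\in\cA_j$ for which the coefficient $\eta$ of $z^r$ in $\xi_\bx$ is nonzero. No other sequence in $\cA_j$ has the tag $\tau(\bx)$. In the entry $\tau(\bx)$ of the sum in \eqref{eq:class}, the coefficient of $z^r$ is therefore $\eta\,c_\bx$. This is nonzero, which contradicts \eqref{eq:class}. Hence $\Psi$ is injective.

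Lemma~\ref{le:dim} now yields $KN\le(K+4n)\,8^n$. Dividing by $K$ and letting $K$ tend to infinity, we obtain $N\le8^n$.
\end{proof}

\begin{proof}[The Capacity without SI]
The eight points are pairwise orthogonal by (O1), so they form a zero-error code of blocklength one that ignores the state.

For the reverse inequality, consider any zero-error code of blocklength $n$ that ignores the state. For any two codewords there are state sequences that satisfy the equality in \eqref{eq:confusable}, so distinct codewords must be orthogonal. Replace $z$ and every element of $\Gamma$ by $1$ in the vectors $v_x$. This gives vectors in $\mathbb R^8$, which are nonzero by \eqref{eq:arc} and \eqref{eq:star}. By (V1), orthogonal inputs have orthogonal vectors. The tensor products that correspond to the codewords are then nonzero and pairwise orthogonal in a space of dimension $8^n$, so there are at most $8^n$ codewords.
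\end{proof}

\subsection{A Proof of Theorem~\ref{th:main} and Its Corollaries}\label{sec:pfmain}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Gamma_0$ be as in Theorem~\ref{th:boone}, and let $\Gamma$ be its free product with an infinite cyclic group $\langle t\rangle$. A finite presentation of $\Gamma$ is obtained by adding the generator $t$. Given a Turing machine, compute the word $u$ of Theorem~\ref{th:boone}, put
\[
w=u\,t\,u^{-1}t^{-1},
\]
and output the channel of $w$. By Theorem~\ref{th:word} it has $C_0^{\mathrm{none}}=3$, and it can carry three bits in one channel use. In particular, $C_0\ge3$.

If the machine halts, then $u=1$ and hence $w=1$ in $\Gamma$. Theorems~\ref{th:packing} and~\ref{th:word} give $C_0\ge\frac1n\log(8^n+1)>3$ for some $n$. If the machine does not halt, then $u\ne1$. Every positive power of $w$ is then a nonempty reduced word in the free product, so $w$ has infinite order. The same two theorems give $C_0\le3$.
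\end{proof}

\begin{proof}[Proof of Corollaries~\ref{co:decide}, \ref{co:length}, and~\ref{co:formula}]
In each case we show that the contrary would let us decide whether a given machine halts. We use the channel of Theorem~\ref{th:main}. Zero-error codes can be concatenated, so $C_0>3$ iff some code of some blocklength $n$ has more than $8^n$ messages. For each $n$ this can be checked by exhaustive search.

The first two questions of Corollary~\ref{co:decide} have the answer ``yes'' iff the machine halts. For the third, compute the size of the largest code of blocklength one. If it exceeds eight, then the machine halts. Otherwise it equals eight, and such a code achieves $C_0$ iff the machine does not halt.

A computable bound on $n_0$ would reduce the question whether $C_0>3$ to a finite search. This proves Corollary~\ref{co:length}.

A formula that defines $2^{C_0}$ turns the statement $2^{C_0}>8$ into a first-order sentence. The first-order theory of $(\mathbb R,+,\cdot,<)$ is decidable by Tarski's theorem, and that of $(\mathbb R,+,\cdot,<,\exp)$ is decidable if Schanuel's conjecture holds \cite{MW}. This proves the first two claims of Corollary~\ref{co:formula}. If the third claim failed, then we could run the machine and, in parallel, search for a proof that $C_0\le3$. Exactly one of the two processes would terminate.
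\end{proof}

\section{Summary}\label{sec:summary}

Removing the feedback link changes the nature of the zero-error problem for the Gelfand-Pinsker channel.
\begin{itemize}
\item With feedback, the capacity is given by the single-letter formula \eqref{eq:BL} of Bracher and Lapidoth.
\item Without feedback, comparing the capacity to three bits is as hard as the halting problem (Theorem~\ref{th:main}), and so is deciding whether the SI is of any use (Corollary~\ref{co:decide}).
\end{itemize}

The state enters the argument in one place only. It allows a class of mutually confusable input sequences to count as many times as it has distinct tags (Theorem~\ref{th:packing}). In the converse this corresponds to requiring that the vectors within a class be linearly independent, which is weaker than being orthogonal. The distinction is essential to our method: if every two vectors had to be orthogonal, then the resulting bound could not improve on Lov\'asz's, which is computable.

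Two problems remain open (Remark~\ref{re:limits}). One is whether $C_0$ can be approximated by an algorithm to any prescribed accuracy. The other is how few states suffice for undecidability. We have not tried to reduce the number eight, and reducing it to one would settle the question for the Shannon capacity of graphs.

\appendix

\section{A Proof of Lemma~\ref{le:array}}\label{app:array}

\begin{proof}
A \emph{row} is an $L$-tuple of elements of $F$, each of length at most $k$. We use two kinds of moves on rows:
\begin{enumerate}
\item Replace two adjacent entries $(a,b)$ by $(c,d)$, where $ab=cd$ in $F$.
\item Replace an entry $\rho$ that is a relator or the inverse of a relator by $1$.
\end{enumerate}
Each move is realized by a line of $L$ tiles that has the old row as its bottom labels, the new row as its top labels, and the label $1$ at its left and right ends. An unchanged entry $g$ uses the tile $(g,1,g,1)$. A move of the first kind uses the neighboring tiles $(a,1,c,r)$ and $(b,r,d,1)$, where $r=a^{-1}c$ has length at most $2k$. A move of the second kind uses the tile $(\rho,1,1,1)$. All of these satisfy \eqref{eq:tile}. It thus suffices to transform $(w,1,\ldots,1)$ into $(1,\ldots,1)$ by a sequence of moves, for some $L$, and to stack the corresponding lines. If no move is needed, then we use a single line that changes nothing.

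Moves of the first kind can shift an entry past an entry $1$. They can replace $(1,1)$ by a generator and its inverse, in either order, and they can undo this. They can also split a reduced word of length at most $k$ into its letters and gather these letters again. When $L$ is large enough, they therefore connect any two given spellings of the same element of $F$.

Since $w=1$ in $\Gamma$, we can write $w=\prod_j u_j\rho_ju_j^{-1}$ in $F$, where each $\rho_j$ is a relator or the inverse of one. Choose $L$ large, and transform $(w,1,\ldots,1)$ into a row that spells this product letter by letter. Gather each $\rho_j$ into a single entry and delete it by a move of the second kind. The remaining entries spell $\prod_j u_ju_j^{-1}$, which is trivial in $F$, so moves of the first kind lead to $(1,\ldots,1)$.
\end{proof}

\section{A Proof of Lemma~\ref{le:dim}}\label{app:dim}

\begin{proof}
Let $\Psi$ be the operator, and let $\Psi=U(\Psi^*\Psi)^{1/2}$ be its polar decomposition. Because $\Psi$ is injective, $U$ is an isometry. Because left translations are unitary and commute with $\Psi$, they commute with $U$. Write $\delta_{g,i}$ for the basis vector at $g\in G$ in the $i$-th summand. Then
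\begin{align*}
a=\sum_{i=1}^a\|U\delta_{1,i}\|^2
&=\sum_{i=1}^a\sum_{j=1}^b\sum_{g\in G}\bigl|\langle U\delta_{1,i},\delta_{g,j}\rangle\bigr|^2\\
&=\sum_{j=1}^b\sum_{i=1}^a\sum_{g\in G}\bigl|\langle\delta_{g^{-1},i},U^*\delta_{1,j}\rangle\bigr|^2
=\sum_{j=1}^b\|U^*\delta_{1,j}\|^2\le b ,
\end{align*}
where the second line follows by translating both vectors by $g^{-1}$.
\end{proof}

\end{document}
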